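\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gaif}{Gaif}
\newcommand{\obk}{\overrightarrow{\mathscr B_k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newenvironment{clproof}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\vartriangleleft$}}
 {\end{proof}}

\title{Monadic dependence from reducts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buffi\`ere, Lin and Ossona de Mendez proved that, when a class of binary structures carries two suitably compatible oriented graphs $R$ and $R'$, its monadic dependence can be tested on two reducts: the one that omits $R$, and the one that retains only $R$ and $R'$. Their proof is a case analysis built on the transformer theorem of Dreier, M\"ahlmann and Toru\'nczyk.

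We give a short proof that does not rely on the transformer theorem. One automorphism of an Ehrenfeucht--Mostowski model supplies the obstruction we need, and one lemma on $3\times3$ tables moves it to a reduct. The proof also shows that $R$ need not be antisymmetric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A class of structures is monadically dependent if no first-order formula encodes all finite bipartite graphs in colorings of its members. This notion goes back to Baldwin and Shelah \cite{BS}. It agrees with dependence on hereditary classes \cite{BL2}, and with bounded twin-width on classes of finite ordered binary structures \cite{tww4}.

Monadic dependence passes to reducts, but in general it cannot be recovered from them: linear orders are monadically dependent, whereas pairs of linear orders are not. Buffi\`ere, Lin and Ossona de Mendez \cite{BLO} found conditions under which it can be recovered. They deduced, among other things, that a monadically dependent class of binary structures has bounded twin-width as soon as one of its relations is an oriented graph with bounded independence number.

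Their proof has two layers. The first is the theorem of Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT} that characterizes monadic dependence by forbidden configurations called \emph{transformers}. It is quoted in both directions, and its proof in \cite{DMT} goes through the theory of insulators and prepatterns. The second layer refines transformers into tight full transformers, describes their possible shapes in five lemmas, and moves them to a reduct by means of three claims and three cases \cite[Section~3]{BLO}. We know of no other proof.

\subsection{Our results}
We give a new proof of the main theorem of \cite{BLO}. Below, $\obk$ consists of the oriented graphs whose underlying graph has no induced biclique $K_{k,k}$ and no induced complete split graph $S_{k,k}$. The compatibility condition $\Pi^k_{R,R'}$ is recalled in Definition~\ref{def:pi}.

\begin{maintheorem}[\cite{BLO}]
Let $R,R'$ be two distinct binary symbols of a binary signature $\sigma$. Let $\mathscr C$ be a class of $\sigma$-structures satisfying $\Pi^k_{R,R'}$, with $\mathscr C^R\subseteq\obk$ and $\mathscr C^{R'}\subseteq\obk$. Then $\mathscr C$ is monadically dependent if and only if both $\mathscr C^{\sigma\setminus\{R\}}$ and $\mathscr C^{\{R,R'\}}$ are.
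\end{maintheorem}

Both layers become shorter. For the first, we use an infinite and more permissive version of transformers, and prove directly that it characterizes monadic independence. The main step is the following. If an Ehrenfeucht--Mostowski model contains no such configuration, then one can move a part of the model while fixing the rest, and this prevents the coding of pairs. Apart from compactness, we quote only two classical facts: the two-variable form of the definition of monadic dependence, and the existence of Ehrenfeucht--Mostowski models.

The second layer reduces to Lemma~\ref{lem:transfer} and a shortest path argument. We never classify the maps that occur in a transformer. It is enough to examine those that are neither vertical nor horizontal for $R'$, and to examine them along a single diagonal. The price of using compactness is that we obtain no counterpart of the finite bounds in \cite[Lemma~3.7]{BLO}; the theorem does not involve them.

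Several ideas are borrowed. Regular and conducting pairs, vertical and horizontal maps, and the passage to a shortest transformer come from \cite{DMT}. Lemmas~\ref{lem:code} and~\ref{lem:extract} together are a variant of the transformer theorem, so our contribution there is the proof. That oriented cliques force a map to be vertical or horizontal, and that $\Pi^k_{R,R'}$ transfers matchings, are ideas of \cite{BLO}. The sets $C_i$ in the proof of Lemma~\ref{lem:extract} are related to the decompositions of a model along an indiscernible sequence in \cite{Sh,Blu,BL1}, and to the description of forking by connected components in \cite{PT}. We use no result from these last four papers.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology and defines weak transformers. Section~\ref{sec:criterion} shows that they characterize monadic independence. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

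\section{Definitions and notations}
\label{sec:prelim}

\subsection{Structures}
A signature $\sigma$ is \emph{binary} if it consists of relation symbols of arity at most two. As in \cite{BLO}, binary relations have no loops. We take $\sigma$ finite; the proof of Theorem~\ref{thm:main} explains why nothing is lost. For $\tau\subseteq\sigma$, we write $\mathbf M^\tau$ and $\mathscr C^\tau$ for the $\tau$-reducts of a structure and of a class, and we abbreviate $\{R\}$ to $R$. The \emph{atomic type} $\atp(u,v)$ records which atomic $\sigma$-formulas, equality included, hold of $(u,v)$. We put $[n]=\{1,\dots,n\}$.

A $\sigma$-structure $\mathbf N$ is a \emph{limit} of $\mathscr C$ if each of its finite induced substructures is isomorphic to an induced substructure of a member of $\mathscr C$. This is the case if $\mathbf N$ satisfies every sentence true throughout $\mathscr C$. If $\mathbf N$ is a limit of $\mathscr C$, then $\mathbf N^\tau$ is a limit of $\mathscr C^\tau$.

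\subsection{Monadic dependence and indiscernibles}
A \emph{coloring} is an expansion by unary predicates. A class is \emph{monadically dependent} if no formula has the independence property on the colorings of its members. We use the following standard form, which is often taken as the definition; see also \cite[Section~3.8]{tww4} and \cite{Si}.

\begin{fact}[\cite{BS}]
\label{fact:BS}
A class $\mathscr C$ is monadically independent if and only if there is a formula $\varphi(x,y)$, with $x$ and $y$ single variables, such that for all $n$ and all $E\subseteq[n]^2$, some coloring of a member of $\mathscr C$ has elements $u_1,\dots,u_n,v_1,\dots,v_n$ for which $\varphi(u_i,v_j)$ holds exactly when $(i,j)\in E$.
\end{fact}

A sequence $(a_i)_{i\in\mathbb R}$ is \emph{indiscernible} if its increasing tuples of any given length all satisfy the same formulas. Every structure has an expansion with Skolem functions, to which the next fact applies; see \cite[Section~5.1]{TZ}.

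\begin{fact}[\cite{EM}]
\label{fact:EM}
Let $(e_n)_{n\in\mathbb N}$ be distinct elements of a structure with Skolem functions. Then some elementarily equivalent structure is generated by an indiscernible sequence $(a_i)_{i\in\mathbb R}$ whose increasing tuples satisfy every formula that holds of all increasing tuples of $(e_n)$. Every increasing bijection $\gamma$ of $\mathbb R$ induces an automorphism of this structure, also denoted by $\gamma$, which maps $a_i$ to $a_{\gamma(i)}$.
\end{fact}

\subsection{Graphs}
The graph $\Gaif(\mathbf M^R)$ joins $u$ and $v$ when $R(u,v)$ or $R(v,u)$ holds. The graph $S_{k,k}$ is obtained from $K_{k,k}$ by turning one side into a clique. Thus $\mathbf M^R\in\obk$ means that $R$ is antisymmetric and that $\Gaif(\mathbf M^R)$ has no induced $K_{k,k}$ or $S_{k,k}$. We write $M_k$ for the matching with $k$ edges, and $K_k\circ K_1$ for a $k$-clique with one pendant neighbor added to each vertex.

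\begin{definition}[\cite{BLO}]
\label{def:pi}
Let $G=\Gaif(\mathbf M^R)$ and $G'=\Gaif(\mathbf M^{R'})$. The structure $\mathbf M$ satisfies $\Pi^k_{R,R'}$ if there is no set $X$ such that
\begin{itemize}
\item $G[X]$ is $K_k$ and $G'[X]$ is $kK_1$, or
\item $G[X]$ is $K_k\circ K_1$ or $M_k$, and $G'[X]$ is $K_k\cup kK_1$ or $2kK_1$.
\end{itemize}
\end{definition}

\subsection{Regular families and weak transformers}
The \emph{order type} of $p,q\in\mathbb Z^2$ is $\otp(p,q)=(\sgn(q_1-p_1),\sgn(q_2-p_2))$. A set $F$ of maps from $\mathbb Z^2$ to a structure $\mathbf N$ is a \emph{regular family} if for all $f,g\in F$, possibly equal, there is a function $\zeta_{f,g}$ on $\{-1,0,1\}^2$ such that
\[
\atp(f(p),g(q))=\zeta_{f,g}(\otp(p,q))\qquad(p,q\in\mathbb Z^2).
\]
We call $\zeta_{f,g}$ the \emph{table} of $(f,g)$. Its \emph{center} is the position $(0,0)$, and the other eight positions form its \emph{border}. The maps need not be injective, and their images may overlap.

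\begin{definition}
Let $F$ be a regular family.
\begin{itemize}
\item A pair $(f,g)\in F^2$ is \emph{conducting} if $\zeta_{f,g}$ is not constant.
\item A map $g\in F$ is \emph{vertical} if $\zeta_{f,g}(\,\cdot\,,\varepsilon)$ is not constant for some $f\in F$ and $\varepsilon\in\{-1,1\}$. It is \emph{horizontal} if $\zeta_{f,g}(\varepsilon,\,\cdot\,)$ is not constant for some such $f$ and $\varepsilon$.
\item A \emph{weak transformer} is a sequence $(f_0,\dots,f_h)$ in $F$, with $h\ge0$, such that $f_0$ is vertical, $f_h$ is horizontal, and every pair $(f_s,f_{s+1})$ is conducting.
\end{itemize}
\end{definition}

The type $\zeta_{g,f}(o)$ is $\zeta_{f,g}(-o)$ with its variables exchanged. Hence being conducting is symmetric, and if $\zeta_{f,g}$ witnesses that $g$ is vertical (or horizontal), then $f$ is so too. As the four sides of a table meet at the corners, we get the following.

\begin{fact}
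\label{fact:border}
If at least one of $f,g$ is not vertical and at least one of them is not horizontal, then $\zeta_{f,g}$ is constant on the border.
\end{fact}

The family $F$ is also regular in each reduct $\mathbf N^\tau$. We speak of $\tau$-tables, $\tau$-vertical maps, weak $\tau$-transformers, and so on, when atomic types are computed there. A map is vertical if and only if it is $R$-vertical or $(\sigma\setminus\{R\})$-vertical, and likewise for horizontal maps and conducting pairs.

\section{Weak transformers and monadic dependence}
\label{sec:criterion}

In this section, $\mathscr C$ is an arbitrary class of $\sigma$-structures.

\subsection{From a weak transformer to independence}

\begin{lemma}
\label{lem:code}
If a regular family $F$ in a limit of $\mathscr C$ contains a weak transformer, then $\mathscr C$ is monadically independent.
\end{lemma}

\begin{proof}
Take a shortest weak transformer $(f_0,\dots,f_h)$ in $F$. For $s<h$, the map $f_s$ is not horizontal and $f_{s+1}$ is not vertical. By Fact~\ref{fact:border}, their table is constant on the border, so it has a different value at the center. The quantifier-free formula $\theta_s$ describing that value satisfies
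\[
\theta_s(f_s(p),f_{s+1}(q))\iff p=q.
\]

Fix $n$ and $E\subseteq[n]^2$. For a color $A$, let $x\equiv_A y$ be the formula saying that $\atp(a,x)=\atp(a,y)$ for all $a\in A$. Choose $g\in F$ and $\varepsilon=\pm1$ with $\zeta_{g,f_0}(\,\cdot\,,\varepsilon)$ not constant, and let $A$ consist of the elements $b_l=g(l,-\varepsilon(n+1))$ for $l\in[n]$. Then
\[
\atp(b_l,f_0(i,j))=\zeta_{g,f_0}(\sgn(i-l),\varepsilon)\qquad(i,j,l\in[n]).
\]
Thus, for $p,q\in[n]^2$, we have $f_0(p)\equiv_A f_0(q)$ if and only if $p_1=q_1$: when $p_1\ne q_1$, one of $b_{p_1},b_{q_1}$ distinguishes the two elements. Symmetrically, there is a finite set $B$ such that $f_h(p)\equiv_B f_h(q)$ if and only if $p_2=q_2$. With the further colors $P_s=f_s(E)$, the formula
\[
\exists z_0\in P_0\ \cdots\ \exists z_h\in P_h\ \Bigl(x\equiv_A z_0\ \wedge\ \bigwedge_{s<h}\theta_s(z_s,z_{s+1})\ \wedge\ z_h\equiv_B y\Bigr)
\]
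holds of $(f_0(i,1),f_h(1,j))$, for $i,j\in[n]$, exactly when $(i,j)\in E$. Its quantifiers range over finite colors, so the same configuration occurs in a coloring of a member of $\mathscr C$. The formula depends on neither $n$ nor $E$, and Fact~\ref{fact:BS} applies.
\end{proof}

\subsection{From independence to a weak transformer}

\begin{lemma}
\label{lem:extract}
If $\mathscr C$ is monadically independent, then some regular family in some limit of $\mathscr C$ contains a weak transformer.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:BS} to the vertex--edge incidence relations of large cliques. By compactness, some colored model of the theory of $\mathscr C$ has distinct elements $(e_n)_{n\in\mathbb N}$ and a binary function $c$ such that, for $i<j$, the formula $\varphi(e_l,c(e_i,e_j))$ holds exactly when $l\in\{i,j\}$. Add $c$ and Skolem functions to the language. Fact~\ref{fact:EM} gives a structure generated by an indiscernible sequence $(a_i)_{i\in\mathbb R}$ of distinct elements, in which
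\begin{equation}
\label{eq:code}
\varphi(a_l,c(a_i,a_j))\iff l\in\{i,j\}\qquad(i<j).
\end{equation}
Forgetting the functions leaves a colored limit $\mathbf N$ of $\mathscr C$. From now on, the functions only serve to name its elements.

Each element $u$ has an expression $t(a_{i_1},\dots,a_{i_d})$, where $t$ is a term and $i_1<\dots<i_d$ are the \emph{indices} of the expression. Let $u[i\to x]$ be the result of replacing the index $i$, if it occurs, by $x$. By indiscernibility, any two expressions of $u$ give the same result when $x$ is close enough to $i$. For the same reason, when $x$ and $x'$ are close enough to $i$, the type
\[
\atp\bigl(u[i\to x],\,v[i\to x']\bigr)
\]
is a function of $\sgn(x'-x)$. Let $\Gamma_i$ be the graph on the domain of $\mathbf N$ that joins $u$ and $v$ when this function is not constant. An element having an expression without the index $i$ is isolated in $\Gamma_i$. Let $C_i$ be the connected component of $a_i$ in $\Gamma_i$. Every increasing bijection $\gamma$ of $\mathbb R$ maps $\Gamma_i$ onto $\Gamma_{\gamma(i)}$, and hence $C_i$ onto $C_{\gamma(i)}$.

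\begin{claim}
There are $i,j\in\mathbb R$ and an edge $uv$ of $\Gamma_j$ with $u\in C_i$ and $v\notin C_i$.
\end{claim}

\begin{clproof}
Suppose not. Then no edge of any $\Gamma_j$ leaves the set $C=\bigcup_{i>0}C_i$. This set contains $a_1$ but not $a_{-1}$. It is invariant under all increasing bijections that fix $0$, and in particular under $\delta\colon x\mapsto2x$.

Let $u\in C$ and $v\notin C$. Turn $u$ into $\delta(u)$ by sliding each nonzero index $l$ of an expression of $u$ continuously to $2l$, one index at a time, in order of decreasing absolute value. The indices keep their order and their signs, so the moving element stays in $C$. During one slide, write $u_x$ for this element when the moving index is at $x$. Since $u_xv$ is not an edge of $\Gamma_x$, the function $x\mapsto\atp(u_x,v)$ is locally constant on a real interval, hence constant. Therefore
\[
\atp(\delta(u),v)=\atp(u,v).
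\]

As all relations have arity at most two, the bijection that agrees with $\delta$ on $C$ and with the identity elsewhere is an automorphism of the colored structure $\mathbf N$. It fixes $a_{-1}$ and maps $a_1$ to $a_2$. So the image $z$ of $c(a_{-1},a_1)$ satisfies both $\varphi(a_{-1},z)$ and $\varphi(a_2,z)$. But $z$ is $c(a_{-1},a_1)$ or $c(a_{-2},a_2)$, which contradicts \eqref{eq:code}.
\end{clproof}

Take $i,j,u,v$ as in the claim. Then $i\ne j$, since $C_i$ is a component of $\Gamma_i$. Let $a_i=w_0,\dots,w_h=u$ be a path in $\Gamma_i$, and fix expressions of $w_0,\dots,w_h,v$, that of $w_0$ being $a_i$. Choose disjoint open intervals around $i$ and $j$ that contain no other index of these expressions. In these intervals, choose increasing sequences $(x_m)_{m\in\mathbb Z}$ and $(y_m)_{m\in\mathbb Z}$ with $x_0=i$ and $y_0=j$. By indiscernibility, the maps
\[
\widehat w(m,m')=w[i\to x_m,\ j\to y_{m'}]\qquad(w\in\{w_0,\dots,w_h,v\})
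\]
form a regular family. We check that $(\widehat w_0,\dots,\widehat w_h)$ is a weak transformer.

The map $\widehat w_0\colon(m,m')\mapsto a_{x_m}$ is vertical, because its table with itself has equality at $(0,1)$ but not at $(1,1)$. Each pair $(\widehat w_s,\widehat w_{s+1})$ is conducting, because $w_sw_{s+1}$ is an edge of $\Gamma_i$.

Finally, $C_i$ is invariant under the increasing bijections that fix $i$. Hence $\widehat u(0,m)\in C_i$ and $\widehat v(0,m')\notin C_i$ for all $m,m'$. These two elements are therefore never adjacent in $\Gamma_i$, which says that $\zeta_{\widehat u,\widehat v}$ does not depend on its first argument. It does depend on the second, because $uv$ is an edge of $\Gamma_j$. So $\zeta_{\widehat u,\widehat v}(1,\,\cdot\,)$ is not constant, and $\widehat w_h=\widehat u$ is horizontal.
\end{proof}

\section{Passing to a reduct}
\label{sec:main}

\subsection{Maps that are neither vertical nor horizontal}
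The hypotheses on $R$ and $R'$ are used only in the next lemma.

\begin{lemma}
\label{lem:transfer}
Assume that $\mathbf N$ satisfies $\Pi^k_{R,R'}$ and that $\mathbf N^R,\mathbf N^{R'}\in\obk$. Let $F$ be a regular family in $\mathbf N$, and let $g\in F$ be neither $R'$-vertical nor $R'$-horizontal. Then $g$ is neither $R$-vertical nor $R$-horizontal, and every $R$-conducting pair $(f,g)$ is $R'$-conducting.
\end{lemma}

\begin{proof}
Let $(f,g)$ be $R$-conducting; in particular, neither map is constant. It suffices to show that $(f,g)$ is $R'$-conducting and that its $R$-table is constant on the border. By Fact~\ref{fact:border}, the $R'$-tables of $(f,g)$ and $(g,g)$ are constant on the border. Put $G=\Gaif(\mathbf N^R)$ and $G'=\Gaif(\mathbf N^{R'})$.

All pairs $(g(p),g(q))$ with $p\ne q$ have the same atomic $R'$-type. So $g$, being non-constant, is injective. Since $p$ and $q$ can be exchanged and $R'$ is antisymmetric, the image of $g$ is independent in $G'$. It is also independent in $G$: an edge $g(p)g(q)$ would give the clique $\{g(p+t(q-p)):t\in[k]\}$, contrary to $\Pi^k_{R,R'}$.

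Now suppose that $f(p)g(q)$ is an edge of $G$. Take $d=(L,L)$ with an integer $L>\|p-q\|_\infty$, and put
\[
u_t=f(p+td),\qquad v_t=g(q+td)\qquad(t\in\mathbb Z).
\]
For $s<t$, the order type from either of $p+sd,\,q+sd$ to either of $p+td,\,q+td$ is $(1,1)$. So the atomic types of $(u_s,u_t)$ and $(u_s,v_t)$ depend only on $\sgn(t-s)$. The $v_t$ are distinct. So are the $u_t$, as otherwise $f(r)=f(r')$ whenever $\otp(r,r')=(1,1)$, and $f$ would be constant. Moreover $u_s\ne v_t$: for $s=t$ they are adjacent, and for $s\ne t$ an equality would hold for infinitely many $t$.

In each of $G$ and $G'$, the $v_t$ form an independent set, and the $u_t$ form a clique or an independent set. An edge $u_sv_t$ with $s\ne t$ would make $u_1,\dots,u_k$ complete to $v_{k+1},\dots,v_{2k}$ or to $v_{-1},\dots,v_{-k}$, giving an induced $S_{k,k}$ or $K_{k,k}$. So neither graph has such an edge. Consequently $X=\{u_t,v_t:t\in[k]\}$ induces $K_k\circ K_1$ or $M_k$ in $G$. By $\Pi^k_{R,R'}$, it induces neither $K_k\cup kK_1$ nor $2kK_1$ in $G'$, so the pairs $u_tv_t$ are edges of $G'$. Thus the $R'$-table of $(f,g)$ has an arc at $\otp(p,q)$ and none at $(1,1)$. It follows that $(f,g)$ is $R'$-conducting and, the border being constant, that $p=q$.

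We have shown that the $R$-table of $(f,g)$ has no arc on the border, and that an arc at its center makes $(f,g)$ $R'$-conducting. An entry without an arc only records whether the two elements are equal, which the $R'$-table records as well. Hence the $R$-table is constant on the border, and $(f,g)$ is $R'$-conducting also when the center has no arc.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[\cite{BLO}]
\label{thm:main}
Let $R,R'$ be two distinct binary symbols of a binary signature $\sigma$. Let $\mathscr C$ be a class of $\sigma$-structures satisfying $\Pi^k_{R,R'}$, with $\mathscr C^R\subseteq\obk$ and $\mathscr C^{R'}\subseteq\obk$. Then $\mathscr C$ is monadically dependent if and only if both $\mathscr C^{\sigma\setminus\{R\}}$ and $\mathscr C^{\{R,R'\}}$ are.
\end{theorem}

\begin{proof}
Monadic dependence passes to reducts. Conversely, put $\tau=\sigma\setminus\{R\}$ and $\rho=\{R,R'\}$, and suppose that $\mathscr C^\tau$ and $\mathscr C^\rho$ are monadically dependent while $\mathscr C$ is not. We may assume that $\sigma$ is finite, by keeping only $R$, $R'$ and the symbols of a formula witnessing independence.

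By Lemma~\ref{lem:extract}, some regular family $F$ in a limit $\mathbf N$ of $\mathscr C$ contains a weak transformer. Let $(f_0,\dots,f_h)$ be a shortest one. By Lemma~\ref{lem:code}, $F$ contains no weak $\tau$-transformer and no weak $\rho$-transformer. The hypotheses on $R$ and $R'$ forbid finite induced substructures, so they hold in $\mathbf N$ and Lemma~\ref{lem:transfer} applies.

The map $f_0$ is $\tau$-vertical or $R$-vertical. In the latter case it is $R'$-vertical or $R'$-horizontal by Lemma~\ref{lem:transfer}, and it cannot be $R'$-horizontal, since $(f_0)$ would be a weak $\rho$-transformer. As $R'\in\tau$, the map $f_0$ is $\tau$-vertical in both cases. Symmetrically, $f_h$ is $\tau$-horizontal.

Hence some pair $(f_s,f_{s+1})$ is not $\tau$-conducting. It is then $R$-conducting but not $R'$-conducting. By Lemma~\ref{lem:transfer}, each of $f_s$ and $f_{s+1}$ is $R'$-vertical or $R'$-horizontal. By the minimality of $h$, the map $f_s$ is not horizontal and $f_{s+1}$ is not vertical. So $f_s$ is $R'$-vertical and $f_{s+1}$ is $R'$-horizontal. Thus $(f_s,f_{s+1})$ is a weak $\rho$-transformer, a contradiction.
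\end{proof}

\begin{remark}
The antisymmetry of $R$ was never used. The theorem therefore holds for any binary relation $R$ whose Gaifman graph has no induced $K_{k,k}$ or $S_{k,k}$. The antisymmetry of $R'$ cannot be dropped: take $k=2$ and $\sigma=\{R,R',S\}$, let $R$ and $S$ be arbitrary linear orders, and let $R'$ be the relation $x\ne y$.
\end{remark}

\end{document}
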